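\documentclass[12pt]{article}
\usepackage{amssymb}
\newcommand{\Col}{{\rm Col}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pmax}{\mathbb{P}_{\max}}
\newcommand{\res}{\!\upharpoonright\!}
\begin{document}
\title{Bounded Forcing Axioms and the Second Uniform Indiscernible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bagaria derived $\Sigma^1_4$ absoluteness from bounded forcing axioms and
sharps, provided that $u_2<\aleph_2$. Given sharps for subsets of $\omega_1$,
this proviso can be removed for posets of size $\aleph_1$. It cannot be
removed for posets of size $\aleph_2$, even under Bounded Martin's Maximum.
\footnote{2020 {\em Mathematics Subject Classification.} Primary 03E57;
secondary 03E15, 03E45. {\em Key words and phrases.} Generic absoluteness,
bounded forcing axioms, uniform indiscernibles, Martin-Solovay tree.}
\end{abstract}

{\bf 1. Introduction and Definitions.}

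The background theory is ZFC together with the existence of $x^\sharp$ for
every real $x$.

Bagaria [2] proved that if $u_2<\aleph_2$, then the bounded forcing axiom for
a class of posets implies $\Sigma^1_4$ absoluteness for that class. The bound
on $u_2$ puts the Martin-Solovay tree in $H(\omega_2)$, where the axiom can
use it as a parameter. But the bound fails under Martin's Maximum [17], and
already under Bounded Martin's Maximum (BMM) with a precipitous nonstationary
ideal [3]. So the theorem leaves a question: is the bound needed? Since BMM
gives every set a sharp [13], this asks in particular whether BMM by itself
implies $\Sigma^1_4$ absoluteness for stationary set preserving forcing. The
usual route to such absoluteness when $u_2=\aleph_2$ is Woodin's, through the
additional assumption that $M_1^\sharp(X)$ exists for every set $X$.

We answer the question, and find the size of poset at which the answer
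changes. Suppose that every subset of $\omega_1$ has a sharp. If
$u_2=\aleph_2$, then $\Sigma^1_4$ absoluteness holds for {\em every} poset of
size $\aleph_1$, with no forcing axiom at all (2.4). So for these posets the
bound is not needed. On the other hand, there is a model of BMM in which
$\Sigma^1_4$ absoluteness fails for a stationary set preserving poset of size
$\aleph_2$ (3.2).

The positive result rests on an idea of Hjorth [5], who removed the same
bound from several theorems about $\Sigma^1_3$ sets. When $u_2=\aleph_2$, the
part of the Martin-Solovay tree seen by a suitable elementary submodel of size
$\aleph_1$ is constructible from one real. We use this twice: to find
witnesses for generic reals over countable posets, and then to gather
$\aleph_1$ many such families of witnesses into one $\Sigma^1_2$ set.

1.1. Definition: {\em $\Sigma^1_4$ absoluteness} holds for a poset $P$ if
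every $\Sigma^1_4$ sentence with real parameters which is forced by some
condition of $P$ is true. The {\em bounded forcing axiom} for $P$ says the same
of $\Sigma_1$ sentences with parameters in $H(\omega_2)$; by [2] this agrees
with the definition by antichains. BMM is the bounded forcing axiom for all
posets preserving stationary subsets of $\omega_1$.

1.2. Notation: $u_1=\omega_1<u_2<\cdots$ are the uniform indiscernibles, and
$u_\omega=\sup_n u_n$. For a Skolem term $t$ and a real $x$, we write $t^x$ for
the interpretation of $t$ in $L[x]$, with a constant for $x$.

1.3. Representation Lemma (Solovay; see [8]): Every ordinal below $u_{n+1}$
equals $t^x(u_1,\ldots,u_n)$ for some real $x$ and some term $t$. $\Box$

For $k\geq1$, the {\em shift map} $e_k:u_\omega\to u_\omega$ acts on
$t^x(u_1,\ldots,u_n)$ by replacing each $u_m$ with $m\geq k$ by $u_{m+1}$.
It is well defined and order preserving, since the $u_m$ are indiscernibles
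for every $L[x\oplus x']$.

Let $B\subset\omega^\omega\times\omega^\omega$ be $\Pi^1_2(a)$. We take the
Martin-Solovay tree [11] for $B$ in the form in which a branch lists the ranks
of those nodes of the Shoenfield tree for $\neg B$ whose ordinal entries are
$u_1,\ldots,u_n$. It is a tree $T$ on $\omega\times\omega\times u_\omega$, and
we need two facts about it:

\indent (i) $p[T]=B$;\\
\indent (ii) $(s,s',\vec\xi\,)\in T$ if and only if $\vec\xi$ satisfies a
finite list of inequalities $\xi_j<e_k(\xi_i)$, where the list is computed
from $s,s'$ and $a$.

\noindent For $X\subset u_\omega$, let $T\res X$ consist of the nodes whose
ordinals lie in $X$.

1.4. Notation: For a real $y$, let $H_y$ be the set of ordinals of the form
$t^y(\vec\alpha,u_1,\ldots,u_n)$, where $\vec\alpha$ is a finite string of
countable ordinals. Then $H_y\subset u_\omega$, $|H_y|=\aleph_1$, and
$y\leq_T z$ implies $H_y\subset H_z$.

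\bigskip
{\bf 2. Posets of size $\aleph_1$.}

Fix $a$, $B$ and $T$ as above. The first three lemmas are the argument of
[5], arranged for our use.

2.1. Lemma: (i) $H_y$ is closed under the shift maps, and $p[T\res H_y]$ is
$\Sigma^1_2(y^\sharp,a)$.

(ii) If $y_0\leq_T y_1\leq_T\cdots$, then the structure
$(\bigcup_i H_{y_i},<,e_1,e_2,\ldots)$ has an isomorphic copy in
$L[\bigoplus_i y_i^\sharp]$.

Proof:

Given $\vec\alpha$, choose a real $z$ computing $y$ and codes for
$\vec\alpha$. Then $t^y(\vec\alpha,\vec u)$ is a term over $L[z]$ in $\vec u$
alone. So $e_k$ shifts $\vec u$ and leaves $\vec\alpha$ unchanged, and $H_y$
is closed under $e_k$.

It follows that each atomic statement about elements of $H_y$, named by pairs
$(t,\vec\alpha)$, has the form
$L[y]\models\chi(\vec\alpha,\vec\alpha',u_1,\ldots,u_m)$. Here the $u$'s may
be replaced by any increasing string of $y$-indiscernibles above
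$\vec\alpha,\vec\alpha'$, and such indiscernibles are obtained by iterating
$y^\sharp$. So a quotient of the set of pairs $(t,\vec\alpha)$ is a copy of
$(H_y,<,e_1,\ldots)$ in $L[y^\sharp]$. The construction is uniform, and a
Turing reduction of $y_i$ to $y_{i+1}$ translates terms to terms. This gives
(ii).

For countable $\gamma$, the part of the copy with $\vec\alpha<\gamma$ is
computed correctly in any transitive model of ZFC$^-$ containing $y^\sharp$
and $\gamma$. A branch of $T\res H_y$ uses only such a part. Hence
$(x,w)\in p[T\res H_y]$ if and only if some countable transitive model of
ZFC$^-$ containing $x,w,a,y^\sharp$ and some $\gamma$ sees a branch for
$(x,w)$ through the part below $\gamma$. This is $\Sigma^1_2(y^\sharp,a)$.
$\Box$

2.2. Lemma: If $u_2=\aleph_2$, then every $X\subset u_\omega$ of size at most
$\aleph_1$ is contained in some $H_y$.

Proof:

Since we can join countably many reals, it is enough to treat $X\subset u_n$,
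by induction on $n$. For $n=1$ any $y$ will do. Let $X\subset u_{n+1}$.

By 1.3, each $\xi\in X$ lies below the first $x$-indiscernible above $u_n$,
for some real $x$. That indiscernible has cardinality $u_n$ in $L[x^\sharp]$.
So there is a real $x_\xi$ with $\xi<(u_n^+)^{L[x_\xi]}$. In the same way the
ordinals $(u_1^+)^{L[y]}$ are cofinal in $u_2$. As $u_2=\aleph_2$, there is
one $y$ such that
\[(u_1^+)^{L[x_\xi]}<(u_1^+)^{L[y]}\quad\mbox{for all }\xi\in X.\]
Applying $e_1$ to this inequality $n-1$ times, we get
$X\subset(u_n^+)^{L[y]}$.

Let $f$ be the least surjection from $u_n$ onto $(u_n^+)^{L[y]}$ in
$L[y^\sharp]$; it is definable there from $u_n$. Choose $X'\subset u_n$ of
size at most $\aleph_1$ with $f[X']=X$. By induction $X'\subset H_{y'}$ for
some $y'$, and then $X\subset H_{y^\sharp\oplus y'}$. $\Box$

2.3. Lemma (Hjorth): If $u_2=\aleph_2$, then $L[T,z]$ has countably many
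reals, for each real $z$.

Proof:

If not, fix $\eta$ such that $L_\eta[T,z]$ has uncountably many reals, and a
large regular $\theta$. By 2.2 there are $N_0\prec N_1\prec\cdots\prec
H(\theta)$ of size $\aleph_1$, and reals $y_0\leq_T y_1\leq_T\cdots$, such that
\[\omega_1\cup\{T,z,\eta\}\subset N_0,\qquad N_i\cap u_\omega\subset H_{y_i},
\qquad y_i\in N_{i+1}.\]
Since $H_{y_i}$ belongs to $N_{i+1}$ and has size $\aleph_1$, it is a subset
of $N_{i+1}$. So for $N=\bigcup_iN_i$ we have
$N\cap u_\omega=\bigcup_iH_{y_i}$.

Let $\bar T$ be the image of $T$ under the transitive collapse of $N$, and let
$y=a\oplus z\oplus\bigoplus_iy_i^\sharp$. By 2.1(ii) and property (ii) of the
tree, $\bar T\in L[y]$. Now $N$ contains $\aleph_1$ many reals of
$L_\eta[T,z]$, and the collapse puts them all in $L[\bar T,z]\subset L[y]$.
This contradicts the existence of $y^\sharp$. $\Box$

2.4. Theorem (ZFC + every subset of $\omega_1$ has a sharp): If
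$u_2=\aleph_2$, then $\Sigma^1_4$ absoluteness holds for every poset of size at
most $\aleph_1$.

Proof:

Let $B$ be $\Pi^1_2(a)$, with tree $T$, and suppose that
$\forall x\,\exists w\,B(x,w)$ holds in $V$. Towards a contradiction, let $P$
be a poset of size at most $\aleph_1$ and $\tau$ a name for a real such that
some condition forces $\forall w\,\neg B(\tau,w)$. Working below that
condition, we may assume that every condition forces this. After duplicating
conditions if necessary, $P$ is a preorder on $\omega_1$. Identify $\tau$ with
the set of $(n,m,p)$ such that $p$ forces $\tau(n)=m$.

Let $P_\alpha$ and $\tau_\alpha$ be the restrictions to $\alpha$. Let $C$ be
the club of $\alpha$ for which $(P_\alpha,\tau_\alpha)$ is an elementary
substructure of $(P,\tau)$. For $\alpha\in C$, $\tau_\alpha$ is a
$P_\alpha$-name for a real. Fix a real $z_\alpha$ coding $\alpha$, $P_\alpha$
and $\tau_\alpha$.

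Claim: for each $\alpha\in C$ there is a countable $X_\alpha\subset u_\omega$
such that, whenever $g\subset P_\alpha$ is generic over $L[T,z_\alpha]$, there
is $w$ with $(\tau_\alpha^g,w)\in p[T\res X_\alpha]$.

By 2.3, every condition of $P_\alpha$ belongs to some $g\in V$ which is
generic over $L[T,z_\alpha]$. For such a $g$, the real $\tau_\alpha^g$ is in
$V$ and so has a witness in $B$. Thus the section of $T$ at $\tau_\alpha^g$ is
illfounded, and it is illfounded in $L[T,z_\alpha][g]$ as well. So this is
forced by every condition, and $L[T,z_\alpha]$ contains a name for a branch.
Let $X_\alpha$ be the set of ordinals which some condition forces to occur at
some given place on that branch. Since $P_\alpha$ is countable, so is
$X_\alpha$. This proves the claim.

By 2.2 there is a real $y$ with $\bigcup_{\alpha\in C}X_\alpha\subset H_y$.
Let $\psi(x,w)$ be a $\Sigma^1_2(y^\sharp,a)$ formula defining $p[T\res H_y]$,
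as in 2.1(i). The sentence
\[\forall x\,\forall w\,(\psi(x,w)\rightarrow B(x,w))\]
is true and is $\Pi^1_2$, so it remains true after forcing with $P$. Hence $P$
forces $\neg\exists w\,\psi(\tau,w)$.

Let $Z\subset\omega_1$ code $P,\tau,y^\sharp$ and $a$, in such a way that for
club many $\alpha$ the set $Z\cap\alpha$ codes $P_\alpha,\tau_\alpha,y^\sharp$
and $a$. By Shoenfield absoluteness, $P$ also forces
$\neg\exists w\,\psi(\tau,w)$ over $L[Z]$.

Claim: for some $\alpha\in C$, $P_\alpha$ forces
$\neg\exists w\,\psi(\tau_\alpha,w)$ over $L[Z\cap\alpha]$.

Take a countable $M\prec H(\theta)$ containing $Z^\sharp$ and the two clubs,
and put $\alpha=M\cap\omega_1$. The collapse of $Z^\sharp$ embeds into
$Z^\sharp$, so it is iterable, and it is therefore $(Z\cap\alpha)^\sharp$.
Thus $L[Z\cap\alpha]$ has the same theory in the parameters
$\alpha,Z\cap\alpha$ as $L[Z]$ has in $\omega_1,Z$. This proves the claim.

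Fix such an $\alpha$. Both $L[T,z_\alpha]$ and $L[Z\cap\alpha]$ contain only
countably many subsets of $P_\alpha$, so some $g\in V$ is generic over both.
By the first claim, $\exists w\,\psi(\tau_\alpha^g,w)$ is true. By the second,
it is false in $L[Z\cap\alpha][g]$. This contradicts Shoenfield absoluteness.
$\Box$

2.5. Corollaries:

(i) If every subset of $\omega_1$ has a sharp and $|P|\leq\aleph_1$, then the
bounded forcing axiom for $P$ implies $\Sigma^1_4$ absoluteness for $P$,
whatever the size of $u_2$.

(ii) BMM implies $\Sigma^1_4$ absoluteness for all stationary set preserving
posets of size $\aleph_1$.

(iii) If every real has a sharp and $u_2=\aleph_2$, then $\Sigma^1_4$
absoluteness holds for all posets of size $\aleph_1$ if and only if every
subset of $\omega_1$ has a sharp.

Proof:

We always have $u_2\leq\aleph_2$. So (i) follows from [2] when
$u_2<\aleph_2$, and from 2.4 otherwise. Part (ii) follows from (i) and [13].
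For the remaining direction of (iii), suppose that $Z\subset\omega_1$ has no
sharp. Then $\Col(\omega,\omega_1)$ forces the false $\Sigma^1_4$ sentence
``some real has no sharp''. $\Box$

2.6. Remark: The passage to a countable hull in the second claim is the
familiar test for universal Baireness from [4]. What the hypothesis
$u_2=\aleph_2$ contributes is that one real $y$ serves all $\alpha$ at once, so
that the hull can be chosen after $y$.

\bigskip
{\bf 3. Posets of size $\aleph_2$.}

We now show that 2.4 and 2.5(ii) cannot be extended to the next cardinal. The
idea is to keep $H(\omega_2)$ from a model of Woodin's axiom $(*)$, and to
put above it enough for BMM but not enough for $M_1^\sharp$. The proof that BMM
survives adapts Woodin's argument in [17, Section 10.3]. The poset is the
reshaping and coding of Jensen and Solovay [6], carried out with mice, as in
Schindler [12], [13].

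3.1. Quoted results:

(a) ([17], [10].) A $\Pmax$ condition is a pair $\langle(M,I),b\rangle$. Here
$M$ is a countable transitive model of enough of ZFC and of MA$_{\aleph_1}$,
$I$ is a normal ideal on $\omega_1^M$ in $M$, $(M,I)$ is iterable, and
$b\in M$ is a subset of $\omega_1^M$ with $\omega_1^{L[b,x]}=\omega_1^M$ for
some real $x\in M$. A condition $\langle(N,J),c\rangle$ extends
$\langle(M,I),b\rangle$ if the latter is countable in $N$, and $N$ contains an
iteration $j$ of $(M,I)$ with $j(b)=c$ and $j(I)=J\cap j(M)$. Being a
condition is $\Pi^1_2$.

Axiom $(*)$ says that AD holds in $L(\mathbb R)$ and that
${\cal P}(\omega_1)\subset L(\mathbb R)[G]$ for some $L(\mathbb R)$-generic
$G\subset\Pmax$. Let $A_G$ be the union of the sets $b$ occurring in $G$. Each
$p=\langle(M,I),b\rangle\in G$ has a unique iteration $j_p$ sending $b$ to
$A_G$, and $j_p(I)=\NS\cap j_p(M)$. Every subset of $\omega_1$ is $j_p(d)$ for
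some $p\in G$ and some $d$. Moreover $2^{\aleph_0}=2^{\aleph_1}=u_2=\aleph_2$.

(b) ([17], [7], [10].) If $\delta$ is Woodin, then $\Col(\omega_1,<\!\delta)$
makes $\NS$ precipitous, and further ccc forcing keeps it so. Suppose $\NS$ is
precipitous in a proper class inner model $M$, $\kappa$ is inaccessible in $M$,
and $V_\kappa^M$ is countable. Then $(V_\kappa^M,\NS^M)$ is iterable.

(c) ([11].) If every set has a sharp, then $\Sigma^1_3$ sentences are
absolute to all set generic extensions.

(d) ([14], [15].) Assume that $M_1^\sharp(X)$ exists and is fully iterable for
every set $X$; this persists under set forcing. For a set of ordinals $X$,
$M_1(X)$ is a proper class model with a Woodin cardinal above $X$. If $g$ is
generic for a poset lying in its base, then $M_1(X)[g]$ may be rearranged as
$M_1$ over a set coding $X$ and $g$.

For $Z\subset\xi$, call a premouse over $(\xi,Z)$ a {\em $Z$-candidate} if it
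is 1-small, sound, and projects to $\xi$. The iterable $Z$-candidates are
exactly the levels of $M_1(Z)$ which project to $\xi$, and every subset of
$\xi$ in $M_1(Z)$ belongs to one of them. There is a $\Pi^1_2$ property of
countable candidates, {\em $\Pi^1_2$-iterability}, which holds of the iterable
ones. If $M$ is an iterable $Z$-candidate and $M'$ is a $\Pi^1_2$-iterable one,
then one of $M,M'$ is an initial segment of the other.

(e) (Martin; see [9], [8].) Boldface $\Delta^1_2$ determinacy implies boldface
$\Pi^1_2$ determinacy, and hence that every uncountable $\Sigma^1_3$ set has a
perfect subset.

3.2. Theorem (ZFC + $(*)$ + $M_1^\sharp(X)$ exists and is fully iterable for
all $X$): There is a transitive model of ZFC in which

\indent (i) BMM holds, every set has a sharp, and $u_2=\aleph_2$;\\
\indent (ii) some stationary set preserving poset of size $\aleph_2$ forces a
false $\Sigma^1_4$ sentence without parameters.

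\noindent The hypotheses follow from MM$^{++}$, by [1] and [16].

Proof:

Let $A\subset\omega_2$ code $H(\omega_2)$, let ${\cal M}=M_1(A)$, and let
$\delta$ be its Woodin cardinal above $A$. Our model is
$W=V_\delta^{\cal M}$. It satisfies ZFC, it has the same $H(\omega_2)$ as $V$,
and each of its sets has a sharp in it. In particular $u_2=\aleph_2$ and
projective determinacy hold in $W$.

Claim 1: $W\models$ BMM.

Let $Q\in W$ preserve stationary sets in $W$, and hence in $\cal M$. Suppose
some condition of $Q$ forces $\varphi(D)$, where $\varphi$ is $\Sigma_1$ and
$D\subset\omega_1$. Assume that $\varphi(D)$ fails in $H(\omega_2)$. By (a),
there are $p=\langle(M,I),b\rangle\in G$ and $d\in M$ such that $D=j_p(d)$ and
$p$ forces over $L(\mathbb R)$ that $\varphi(j_p(d))$ fails in $H(\omega_2)$.

Let $\kappa>\delta$ be inaccessible in $\cal M$, and work in an extension of
$V$ by $\Col(\omega,\kappa)$. Force over $\cal M$ with $Q$ below the given
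condition, then with $\Col(\omega_1,<\!\delta)$, and then with the usual ccc
poset for MA$_{\aleph_1}$. Let $N$ be the $V_\kappa$ of the resulting model.
The first step leaves $\delta$ Woodin, so $(N,\NS^N)$ is iterable by (b). Also
$N\models\varphi(D)$.

The model $N$ contains $H(\omega_2)^V$, and all three steps preserve stationary
subsets of $\omega_1$. So $j_p\in N$ and $j_p(I)=\NS^N\cap j_p(M)$. Therefore
$\langle(N,\NS^N),A_G\rangle$ is a condition extending $p$. We have shown that
the following holds after the collapse:

\begin{quote}
there is a condition $q$ extending $p$, by way of an iteration $j$, such that
the model of $q$ satisfies $\varphi(j(d))$.
\end{quote}

\noindent This is $\Sigma^1_3$ in a code for $(p,d)$, so by (c) it holds in
$V$. In any generic filter containing such a $q$ we have
$j_p(d)=j_q(j(d))$. So $q$ forces $\varphi(j_p(d))$, by the elementarity of
$j_q$ and the upward absoluteness of $\varphi$. This contradicts the choice of
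$p$, and proves the claim.

The poset for (ii) has three steps. We take each generic filter to be generic
over the corresponding extension of $V$, but all statements about the
preservation of $\omega_1$ and of stationary sets refer to extensions of $W$.

First let $g\subset\Col(\omega_1,\omega_2)$ be generic. This preserves
stationary sets and adds no reals. By (d), ${\cal M}[g]=M_1(Y)$ for some
$Y\subset\omega_1$ coding $A$ and $g$. For a countable limit ordinal $\xi$, let
${\cal L}(\xi)$ be the set of iterable $(Y\cap\xi)$-candidates. It is read off
from $M_1^\sharp(Y\cap\xi)$. The operator $M_1^\sharp$ on countable sets is
definable over $H(\omega_1)$, so the function $\xi\mapsto{\cal L}(\xi)$
belongs to $W[g]$.

Claim 2: in $W[g]$, if $E\subset\omega_1$, then for club many $\alpha$ the set
$E\cap\alpha$ belongs to some member of ${\cal L}(\alpha)$.

Let $\cal N$ be a level of $M_1(Y)$ which projects to $\omega_1$ and contains
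$E$. Suppose $X\prec{\cal N}$ is countable, $E\in X$ and
$X\cap\omega_1=\alpha$. The collapse of $X$ is a $(Y\cap\alpha)$-candidate
containing $E\cap\alpha$. It is iterable, because it embeds into $\cal N$. Club
many $\alpha$ arise in this way, and the claim follows.

In $W[g]$, let $R$ be the set of functions $p:\gamma\to2$, with
$\gamma<\omega_1$, such that
\begin{quote}
every limit ordinal $\xi\leq\gamma$ is countable in $L[M,p\res\xi]$ for some
$M\in{\cal L}(\xi)$.
\end{quote}
Order $R$ by extension. Suppose $p\in R$ has domain $\gamma$, and
$\gamma+\omega\leq\beta<\omega_1$. If $q:\beta+1\to2$ extends $p$, and codes on
$[\gamma,\gamma+\omega)$ a wellorder of $\omega$ of type $\beta$, then
$q\in R$. So conditions can be extended arbitrarily far.

Claim 3: over $W[g]$, $R$ adds no countable sequences and preserves stationary
subsets of $\omega_1$.

Work in $W[g]$. Let $S\subset\omega_1$ be stationary, let $D_n$ ($n<\omega$) be
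dense open sets, and let $p_0$ force that $\dot C$ is closed and unbounded in
$\omega_1^W$. Choose a club $E\subset\omega_1$ and an increasing chain
$(X_\xi)_{\xi\in E}$ of countable elementary submodels of a large $H(\theta)$,
all containing $R$, $p_0$, $\dot C$ and $(D_n)_{n<\omega}$, with
$X_\xi\cap\omega_1=\xi$. For $\xi\in E$, write $\xi'$ for the next point of
$E$.

By Claim 2 there is $\alpha\in S$ which is a limit point of $E$ and satisfies
$E\cap\alpha\in M$ for some $M\in{\cal L}(\alpha)$. Fix
$\alpha_0<\alpha_1<\cdots$ in $E$, cofinal in $\alpha$. We define a descending
sequence of conditions with $p_{n+1}\in X_{\alpha_n'}$.

Suppose $p_n$ is given, with domain $\gamma_n$. Then $\gamma_n+\omega<\alpha_n$,
and $[\gamma_n,\gamma_n+\omega)$ contains no point of $E$. Indeed, this interval
lies below $\min E$ if $n=0$, and between $\alpha_{n-1}$ and $\alpha_{n-1}'$
otherwise. Inside $X_{\alpha_n'}$, extend $p_n$ to a condition with domain
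$\alpha_n+1$ which

\indent (1) codes a wellorder of type $\alpha_n$ on
$[\gamma_n,\gamma_n+\omega)$;\\
\indent (2) is $0$ on $[\gamma_n+\omega,\alpha_n)$;\\
\indent (3) is $1$ at $\alpha_n$.

\noindent Still inside $X_{\alpha_n'}$, extend this to some $p_{n+1}\in D_n$
which forces a particular ordinal above $\alpha_n$ into $\dot C$. That ordinal,
and the domain of $p_{n+1}$, are below $\alpha_n'$.

Let $p=\bigcup_np_n$, a function with domain $\alpha$. The points of
$E\cap\alpha$ at which $p$ is $1$ are exactly the $\alpha_n$. So the sequence
$(\alpha_n)_{n<\omega}$ lies in $L[M,p]$. By (1), each $\alpha_n$ is countable
there, and hence so is $\alpha$. Thus $p\in R$. It lies in every $D_n$, and it
forces $\alpha\in\dot C\cap S$. This proves the claim.

Let $h:\omega_1\to2$ be generic for $R$. Let $K\subset\omega_1$ code $Y$ on the
even ordinals and $h$ on the odd ones, so that for limit $\xi$ the set
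$K\cap\xi$ codes $Y\cap\xi$ and $h\res\xi$. For each countable limit $\xi$, let
$M_\xi$ be the least member of ${\cal L}(\xi)$ such that $\xi$ is countable in
$L[M_\xi,h\res\xi]$. Let $r_\xi$ be the least real of that model which codes a
wellorder of type $\xi$.

For a real $r$ and $n<\omega$, let $c(n,r)\subset\omega$ be the set of codes
for finite initial segments of $\langle n\rangle^\frown r$. The sets
$c(n,r_\xi)$ are almost disjoint. The last step is the ccc forcing of [6],
which adds $x\subset\omega$ such that, for all countable limit $\xi$ and all
$n$,
\[\xi+n\in K\iff x\cap c(n,r_\xi)\mbox{ is infinite}.\]

Claim 4: in $W[g][h][x]$, the set $\{r_\xi:\xi<\omega_1\mbox{ a limit}\}$ is
$\Sigma^1_3(x,K\cap\omega)$.

Let $\xi$ be a countable limit ordinal, and let $k\subset\xi$ code a pair
$(Z,f)$ in the way that $K$ codes $(Y,h)$. Say that $(M,r)$ {\em fits} $k$ if

\indent (1) $M$ is a countable $\Pi^1_2$-iterable $Z$-candidate;\\
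\indent (2) $\xi$ is countable in $L[M,f]$, and $r$ is the least real there
coding $\xi$;\\
\indent (3) for no proper initial segment $M'$ of $M$ which is a $Z$-candidate
is $\xi$ countable in $L[M',f]$.

\noindent In the codes, (1) and (3) are $\Pi^1_2$ and (2) is $\Sigma^1_2$. So
fitting is absolute between ${\cal M}[g][h][x]$ and $V[g][h][x]$. The former
has the same reals as $W[g][h][x]$.

Now apply (d) in $V[g][h][x]$. The pair $(M_\xi,r_\xi)$ fits $K\cap\xi$. If
$(M,r)$ also fits $K\cap\xi$, then one of $M,M_\xi$ is an initial segment of
the other. So they are equal by (3), and then $r=r_\xi$.

Consider the following assertion about a real $r$. There are a countable limit
ordinal $\xi$, a set $k\subset\xi$ with $k\cap\omega=K\cap\omega$, and pairs
$(N_\eta,s_\eta)$ for limit $\eta\leq\xi$, such that $r=s_\xi$, each
$(N_\eta,s_\eta)$ fits $k\cap\eta$, and
\[\eta+n\in k\iff x\cap c(n,s_\eta)\mbox{ is infinite}\]
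for all limit $\eta<\xi$ and all $n$. This assertion is
$\Sigma^1_3(x,K\cap\omega)$, and it holds of each $r_\xi$. Conversely, given
such data, induction on $\eta$ and the uniqueness just proved show that
$k\cap\eta=K\cap\eta$ and $s_\eta=r_\eta$. This proves the claim.

The set in Claim 4 is uncountable, since $\omega_1$ is preserved. It consists
of codes for distinct countable ordinals, so by the boundedness theorem it has
no perfect subset. By (e), boldface $\Delta^1_2$ determinacy fails in
$W[g][h][x]$.

This failure is expressed by a $\Sigma^1_4$ sentence. The sentence says that
there are a $\Sigma^1_2$ code and a $\Pi^1_2$ code which define the same set
(a $\Pi^1_3$ condition), and that no strategy wins the corresponding game for
either player (also $\Pi^1_3$). It is false in $W$.

Each of the three steps preserves stationary sets, so their composition does.
The first two add no countable sequences, and the third has finite conditions.
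So the composition has a dense set of conditions which are coded by countable
sequences of ordinals below $\omega_2$. In $W$ there are
$\aleph_2^{\aleph_0}=\aleph_2$ of these. $\Box$

3.3. Corollaries: If MM$^{++}$ is consistent, then:

(i) the hypothesis $u_2<\aleph_2$ cannot be omitted from Bagaria's theorem,
even when every set has a sharp;

(ii) BMM does not imply $\Sigma^1_4$ absoluteness for stationary set preserving
forcing;

(iii) the bound $\aleph_1$ in 2.4 and in 2.5(ii) is best possible. $\Box$

3.4. Remark: We do not claim that the poset of 3.2 is proper, and it is not
ccc. So the results above do not decide whether, given sharps, Martin's Axiom
or the Bounded Proper Forcing Axiom yields $\Sigma^1_4$ absoluteness for the
posets of its own class which have size greater than $\aleph_1$.

\end{document}
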